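# Singular perturbation of the first eigenvalue for a generic vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_\epsilon$ be the first eigenvalue of $L_\epsilon=\epsilon\Delta_g+(b,\nabla)+c$ on a compact Riemannian manifold. Kifer proved that $\lambda_\epsilon$ tends to the topological pressure when the recurrence of $b$ is uniformly hyperbolic. We prove that a generic field needs no such assumption. In every dimension there is a residual set of $C^1$ fields $b$ for which $\lambda_\epsilon$ tends to the pressure, for every metric and every continuous potential $c$.

For these fields, the limit measures of the first eigenfunctions solve a variational problem, and the limit measure is unique when $c$ is generic. The proof converts the Brownian noise into a deterministic $C^1$-small perturbation of the field, which has a hyperbolic set of almost the same pressure.

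## 1 Introduction

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $m\ge2$ without boundary, and let $\Delta_g$ be its nonnegative Laplacian. For a $C^1$ vector field $b$ and a continuous function $c$, the operator
$$L_\epsilon=\epsilon\Delta_g+(b,\nabla)+c$$
has a simple real first eigenvalue $\lambda_\epsilon$, with a positive eigenfunction $u_\epsilon$. We write $u_\epsilon^*$ for the positive eigenfunction of the adjoint.

The study of the limit $\epsilon\to0$ goes back to Wentzell, Freidlin and Friedman [FW, Fr]. The expected limit of $\lambda_\epsilon$ is the topological pressure
$$\Pr(c)=\inf_\mu\Big\{\int c\,d\mu+\chi^+(\mu)-h(\mu)\Big\}.\tag{1}$$
Here $\mu$ runs over the invariant probability measures of the flow of $-b$, $h$ is the entropy, and $\chi^+$ is the integrated sum of the positive Lyapunov exponents.

Kifer [K1, K2] proved that $\lambda_\epsilon\to\Pr(c)$ when the recurrence is carried by finitely many hyperbolic sets. Holcman and Kupka [HK] studied the eigenfunctions for Morse–Smale fields. For $b=\nabla\varphi$ they showed that the normalized measures $e^{-\varphi/\epsilon}u_\epsilon^2\,dvol_g$ concentrate where the pressure is attained, and they asked whether limit measures are unique. For a general field, the corresponding measure is
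$$\nu_\epsilon=\frac{u_\epsilon u_\epsilon^*\,dvol_g}{\int_M u_\epsilon u_\epsilon^*\,dvol_g}.$$

Later work treats gradient fields [CL, XZ], fields on the circle [Ko], expanding repellers [BCL], and planar fields in the large drift scaling [LLZ]. For the entropy of zero-noise limits of stationary measures, see [CY]. In dimension $m\geq3$, hyperbolic fields are not dense, and a locally generic field can have infinitely many attractors [BDV]. As far as we know, even the existence of $\lim\lambda_\epsilon$ for a generic field has remained open.

**The results of the paper are the following.**

- Theorem 1 states that $\lambda_\epsilon\to\Pr(c)$ for a $C^1$-generic field, in any dimension, for all $g$ and all $c$. Moreover, the infimum (1) can be restricted to measures carried by hyperbolic sets.
- Theorem 2 is the main estimate. It bounds $\lambda_\epsilon$ in terms of the hyperbolic sets of nearby fields, and it holds for every field whose zeros and closed orbits are hyperbolic.
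- Theorem 3 describes the limits of $\nu_\epsilon$ for the fields of Theorem 1, and shows that $\nu_\epsilon$ converges for a generic potential.

**Remarks.** If a noisy path never comes back close to itself, its noise can be imitated by a time-independent random perturbation of the field. We therefore cut paths into self-avoiding loops, at a cost paid by the Gaussian tails (Lemma 3). If these loops have a large total weight, some perturbed field returns a large weighted volume to one small cube. A doubling argument (Lemma 2) then produces a horseshoe.

Theorem 2 is thus a closing lemma which keeps track of entropy, in the line of Pugh [P], Mañé [Ma], Hayashi [H] and Bonatti–Crovisier [BC]. Appendix 1 adapts the towers of [BC], and Step 3 of Lemma 3 adapts the shortcuts of [H, BC]. Appendix 2 is a variant of the lifting property of [PR]. In place of Pugh's linear algebra we use the isotropic normalization of Tyler and Forster [T, Fo]. Building a horseshoe from separated returns goes back to Katok [Ka].

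### 1.1 Notations

We set
$$X=-b,\quad f=-c,\quad\Lambda_\epsilon=-\lambda_\epsilon,\quad\sigma=\sqrt\epsilon,\quad k=m-1,$$
and denote the flow of $X$ by $\phi_t$. Let
$$\mathcal P(X,f)=\sup_\mu\Big\{h(\mu)-\chi^+(\mu)+\int f\,d\mu\Big\}=-\Pr(c).$$
We write $\mathcal P_h(X,f)$ for the same supremum over measures carried by compact uniformly hyperbolic sets, hyperbolic zeros included.

For a ball or a cube $B$, the set $aB$ is concentric and $a$ times larger. The Lebesgue measure of a set $E$ is $|E|$. For a matrix $A$, $\|\wedge A\|$ is the product of the singular values larger than 1.

### 1.2 The diffusion

Let $Z_t$ be the diffusion with generator $-\epsilon\Delta_g+X$. By the Feynman–Kac formula, $e^{t\Lambda_\epsilon}$ is the spectral radius of $u\mapsto E_x[e^{\int_0^tf(Z_s)ds}u(Z_t)]$. We use four classical facts, all uniform in the starting point $y$.

**(D1)** $P_y\big(\sup_{s\le t}d(Z_s,\phi_sy)\ge R\sigma\big)\le C_te^{-R^2/C_t}$.

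**(D2)** On bounded time intervals, the process $\sigma^{-1}\exp_{\phi_ty}^{-1}Z_t$ converges in law to a centered Gaussian process. Its covariance at time $t$ is
$$\Gamma_t(y)=2\int_0^tA_{s,t}A_{s,t}^*\,ds,\qquad A_{s,t}=D\phi_{t-s}(\phi_sy).$$

**(D3)** The density of $Z_1$ is at most $C\sigma^{-m}$.

**(D4)** $Z_t$ is the one-point motion of a stochastic flow $\Phi_t$ of $C^1$ diffeomorphisms. For $a>0$ and small $\sigma$,
$$P\big(\sup_{t\le1}d_{C^1}(\Phi_t,\phi_t)\geq a\big)\le e^{-1/(C_a\sigma^2)}.$$

For (D1) and (D2) see [FW]. Nash's argument [N] gives (D3), since $\operatorname{div}X$ is bounded. For (D4), write $\Phi_t$ as a smooth Brownian flow composed with the flow of the pulled-back field [Ku], and apply the large deviation bound of [BAC] to the first factor.

Note that for $t\ge1$, with $C$ independent of $t$,
$$A_{s,t}A_{s,t}^*\le C\,\Gamma_t\qquad(0\le s\le t).\tag{2}$$

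### 1.3 An inequality valid for every field

One half of the formula is elementary.

**Proposition 1.** *For every $C^1$ field, $\liminf_{\epsilon\to0}\Lambda_\epsilon\ge\mathcal P(X,f)$.*

**Proof.** Fix an invariant measure $\mu$ and $t\ge1$. Take a partition $\mathcal Q$ of $M$ into sets of diameter at most $4\sigma$, each containing a ball of radius $\sigma$. For $I,J\in\mathcal Q$ put
$$w_{IJ}=\inf_{y\in I}E_y\big[e^{\int_0^tf(Z_s)ds};Z_t\in J\big].$$
If $x\in I$ and $\phi_tx\in J$, then (D2) and (2) give, for small $\sigma$,
$$w_{IJ}\ge C^{-1}e^{\int_0^tf(\phi_sx)ds}\,(\det\Gamma_t(x))^{-1/2}.$$
The spectral radius of $(w_{IJ})$ is at most $e^{t\Lambda_\epsilon}$. Apply the variational principle for this matrix to the itineraries of $\mu$:
$$t\Lambda_\epsilon\ge h_\mu(\phi_t,\mathcal Q)+t\int f\,d\mu-\tfrac12\int\log\det\Gamma_t\,d\mu-C.$$
As $\sigma\to0$, the entropy term tends to $t\,h(\mu)$ [W, Theorem 8.3].

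At an Oseledets regular point with exponents $\chi_i$ we have
$$\det\Gamma_t=(\det A_{0,t})^2\det\Big(2\int_0^tA_{0,s}^{-1}(A_{0,s}^{-1})^*ds\Big).$$
Hadamard's inequality, in the dual of an Oseledets basis, gives
$$\limsup_{t\to\infty}\frac1{2t}\log\det\Gamma_t\le\sum\chi_i+\sum\max(-\chi_i,0)=\sum\max(\chi_i,0).$$
Since $t^{-1}\log\det\Gamma_t$ is bounded, Fatou's lemma concludes. ∎

## 2 The first eigenvalue for a generic field

### 2.1 Main theorem

**Theorem 1 (Convergence to the pressure).** *There is a residual set $\mathcal R$ of $C^1$ vector fields on $M$ such that, for every $b\in\mathcal R$, every smooth metric $g$ and every continuous $c$,*
$$\lim_{\epsilon\to0}\lambda_\epsilon=\Pr(c).$$
*For $b\in\mathcal R$, the infimum (1) is unchanged if it is restricted to measures carried by hyperbolic sets.*

**Theorem 2.** *If all zeros and closed orbits of the $C^1$ field $X$ are hyperbolic, then*
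$$\limsup_{\epsilon\to0}\Lambda_\epsilon\le\inf_{\mathcal U}\ \sup_{Y\in\mathcal U}\mathcal P_h(Y,f),$$
*where $\mathcal U$ runs over the $C^1$ neighborhoods of $X$.*

We may subtract a constant from $f$. So, to prove Theorem 2, we assume until the end of Section 2.5 that
$$\mathcal P_h(Y,f)<0\quad\text{for all }Y\text{ in a neighborhood }\mathcal U\text{ of }X,\tag{3}$$
and we show that $\limsup\Lambda_\epsilon\le0$.

### 2.2 Auxiliary propositions

**Parameters.** They are chosen in the order
$$\eta,\ N,\ \delta,\ T,\ K,\ G,\ d_0,\ \Sigma,\ \alpha,\ \alpha_0,\ \sigma .$$
Here $\Sigma$ is a cross-section. The integers $N,T,K,G$ are large and the other numbers are small, each relative to everything before it. The integer $N$ depends only on $\eta$ and $k$.

Constants $C_k$ depend only on $k$, and constants $C$ only on $X,g,f,\eta$. Constants $C_\delta$, $C_T$, $C_G$ may also depend on the parameters up to the one displayed. Every field constructed below is within $C_0\eta$ of $X$ in $C^1$, where $C_0$ depends only on $X$ and $g$. We choose $\eta$ so that all of them lie in $\mathcal U$.

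**The cross-section.** Let $\mathcal C$ be the union of the zeros and of the closed orbits of period at most $G$. There are finitely many of these. Put $D(x)=d(x,\mathcal C)$, with $D=\infty$ if $\mathcal C$ is empty, and $T_1=3T(2^k(k+1)+2)$.

A *patch* is a relatively compact open subset of a small normal disc $\exp_z(X(z)^\perp)$. Appendix 1 provides a finite union $\Sigma$ of arbitrarily small patches, with disjoint closures, such that
$$\phi_t\overline\Sigma\cap\overline\Sigma=\emptyset\ \ (0<t\le T),\qquad\{D\ge d_0\}\subset\phi_{(-T_1,T_1)}\Sigma,\qquad D\ge d_0/C_T\ \text{ on }\overline\Sigma.\tag{4}$$
Fix a compact set $\Sigma^0\subset\Sigma$ whose interior still has the second property. Let $\Sigma^1$ be its $\alpha$-neighborhood in $\Sigma$.

We denote the first return map to $\Sigma$ by $P$ and the return time by $\tau$. We put $f_\Sigma(y)=\int_0^{\tau(y)}f(\phi_ty)\,dt$.

**Coordinates.** For a patch centered at $z$, let $\psi_j:X(z)^\perp\to X(\phi_jz)^\perp$ be the linear Poincaré map, for $1\le j\le N$. The function
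$$\Xi\mapsto\sum_{j=1}^N\log\operatorname{tr}\big(\Xi(\psi_j^*\psi_j)^{-1}\Xi^*\big)$$
is proper on $SL_k(\mathbb R)$. A minimum point satisfies $\|\Xi^{\pm1}\|\le C$. We use it as a linear change of coordinates on the patch, with Euclidean norm $|\cdot|$.

Let $S_j$ be the matrix $\Xi(\psi_j^*\psi_j)^{-1}\Xi^*$ divided by its trace, and let $|v|_j=\langle S_j^{-1}v,v\rangle^{1/2}$. This norm is proportional to the Riemannian norm pulled back by $\psi_j$. The critical point equation and $\operatorname{tr}S_j=1$ give
$$\sum_{j=1}^NS_j=\frac Nk\,\mathrm{Id},\qquad|S_jv|_j\le|v|\le|v|_j\le C|v|.\tag{5}$$
We call $j$ a *slot*. A *ball of slot $j$* is a $|\cdot|_j$-ball contained in a patch.

**Bump fields.** Take finitely many such balls $B$, of radii $r_B\le\sqrt\alpha$, those of any one slot being disjoint. Take vectors $v_B$ with $|v_B|_j\le\eta r_B$. For each ball of slot $j$, apply Appendix 2 on the normal disc at $\phi_jz$. The supports are disjoint, by (4).

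We obtain a field $Y$, called a *bump field*, which equals $X$ outside $\phi_{(0,N+1)}\Sigma$. The $Y$-orbit of $x\in\Sigma$ leaves this set on the $X$-orbit of $\Theta_N\circ\dots\circ\Theta_1(x)$. Here $\Theta_j$ is the translation by $v_B$ on $\frac1{10}B$, for each ball $B$ of slot $j$. As $\alpha$ is small, the transit time and the integral of $f$ change by less than 1.

**Proposition 2 (Returns to a cube).** *There are $K_0$ and $t_0$, depending only on $X,g,f,\eta,\delta$, with the following property. Let $Y$ be a bump field, $t\ge t_0$, and $I$ a cube of side at most $\sigma$ such that $K_0I$ lies in a patch. Let $E$ be the set of $x\in I$ whose first $Y$-return to $K_0I$ lies in $I$ and occurs at a time $\tau_Y(x)\in[t,t+1]$. Then*
$$\int_E\exp\Big(\int_0^{\tau_Y(x)}f(\phi_s^Yx)\,ds\Big)dx\le e^{\delta t}|I|.$$

**Pseudo-orbits.** Let $d_\partial(x)$ be the distance from $x$ to the boundary of its patch, and put
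$$\sigma(x)=\min(\sigma,K^{-2}d_\partial(x)),\qquad\ell(x)=K\sigma(x).$$
Near $\Sigma^1$ we have $\sigma(x)=\sigma$. The *cells* are the maximal dyadic cubes whose side is at most $\sigma(x)$ at each of their points $x$.

For $x\in\Sigma$ and $1\le j\le5T_1$, project the covariance $\Gamma_j(\phi_{-j}x)$ along $X$ onto the patch, and add the identity. Call the result $\hat\Gamma_j(x)$, and set
$$\|v\|_{x,j}=\sigma^{-1}\langle\hat\Gamma_j(x)^{-1}v,v\rangle^{1/2},\qquad q_a(x,y)=\sum_{j=1}^{5T_1}\frac{\exp(-a\|y-x\|_{x,j}^{3/2})}{(\det\hat\Gamma_j(x))^{1/2}}.$$
For $x,y$ in the same patch, define
$$Q_a(x,y)=\sigma(x)^{-k}1_{\{|y-x|\le\sigma(x)\}}+\sigma^{-k}q_a(x,y)\,1_{\{x\in\Sigma^1,\ |y-x|\le\alpha\}},$$
and put $Q_a=0$ otherwise. For some $\beta=1/C_T\le 1$,
$$Q_1(x,y)\le C\,Q_{1/2}(x,y)\,e^{-\beta(|y-x|/\sigma)^{3/2}},\qquad\int Q_{1/2}(x,y)\,dy\le CT.\tag{6}$$

A *pseudo-orbit* is a sequence $y_0,\dots,y_{n-1}$ in the domain of $P$. It consists of the orbit arcs from $y_i$ to $x_{i+1}=P(y_i)$. Its duration is $\sum\tau(y_i)\ge nT$, and its weight is
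$$W=\prod_{i=0}^{n-1}e^{f_\Sigma(y_i)}\prod_{i=1}^{n-1}Q_1(x_i,y_i).$$
We only consider pseudo-orbits with $W>0$. One is *closed* if $x_n$ and $y_0$ lie in $\Sigma^1$, in the same patch, and $|y_0-x_n|\le\alpha$. Let
$$\mathcal W(l)=\sum_n\int W\,dy_0\cdots dy_{n-1},$$
the integrals being over the closed pseudo-orbits of duration at most $l$.

**Proposition 3 (Closed pseudo-orbits).** *For all $l>0$, $\mathcal W(l)\le\exp(C\delta l+3\sigma^{-3/2})$.*

**Proposition 4 (The diffusion).** *For $l=\sigma^{-7/4}$, $\sup_xE_x\big[e^{\int_0^lf(Z_s)ds}\big]\le e^{C\delta l}$.*

### 2.3 Proof of Proposition 2

Fix a splitting $\mathbb R^k=E^u\oplus E^s$ and norms on the two summands. A set of pairs $(v,w)\in\mathbb R^k\times\mathbb R^k$ is *$\vartheta$-hyperbolic*, where $\vartheta<1$, if its elements satisfy
$$\max(|v^u|,|w^s|)\le\vartheta\max(|w^u|,|v^s|).\tag{7}$$

**Lemma 1.** *Let $\eta'>0$. The Grassmannian of $k$-planes in $\mathbb R^k\times\mathbb R^k$ has a finite open cover with the following property. For each member of the cover there are a matrix $S$ with $\|S-\mathrm{Id}\|\le\eta'$, a normed splitting and a $\vartheta<1$, such that $\{(v,Sw):(v,w)\in\Pi\}$ is $\vartheta$-hyperbolic for all $\Pi$ in that member.*

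**Proof.** Write $\Pi=\{(U_0u,U_1u):u\in\mathbb R^k\}$. Some plane $\{(Sw,w)\}$ is transverse to $\Pi$, so the polynomial $S\mapsto\det(SU_1-U_0)$ is not zero. Choose $S$ near the identity where it does not vanish. After multiplying $S$ by a scalar near 1, the regular pencil $SU_1-zU_0$ has no eigenvalue of modulus 1.

The Weierstrass normal form of the pencil gives a splitting in which the new plane has equations $w^s=B_1v^s$, $v^u=B_2w^u$, with $B_1,B_2$ of spectral radius less than 1. In adapted norms (7) holds. With a larger $\vartheta<1$ it holds for nearby planes, and the Grassmannian is compact. ∎

If the graph of an invertible matrix $A$ satisfies (7), it has equations
$$v^u=Bw^u+B'v^s,\qquad w^s=B''w^u+B'''v^s,$$
where the four matrices have norm at most $\vartheta$. Thus $A$ is $\operatorname{diag}(B^{-1},B''')$ composed with two bounded shears, and $\|\wedge A\|$ is comparable to $|\det B|^{-1}$. On a plane $v^s=\Xi v^u$ with $\|\Xi\|\le1$ we have $w^u=B^{-1}(\mathrm{Id}-B'\Xi)v^u$. Hence
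$$\text{the Jacobian of }A\text{ on any such plane is comparable to }\|\wedge A\|.\tag{8}$$

**Lemma 2 (Doubling).** *Given $\eta'',\delta'\in(0,1)$, there is $C'$ with the following property. Let $I$ be a unit cube, $E\subset I$, $F:E\to I$ measurable, and $0<\varrho<1$. Then there are a diffeomorphism $\pi$ of $\mathbb R^k$ with $\|D\pi-\mathrm{Id}\|\le\eta''$ and $|\pi-\mathrm{id}|\le C_k$, an integer $n\geq1$, and a cube $I'$ of side at most $\varrho$, such that*
$$\big|\{x\in I':(\pi F)^n(x)\text{ is defined and lies in }I'\}\big|\ge\big(\varrho^{\delta'}|E|/C'\big)^n\,|I'|.$$

**Proof.** Fix an integer $H\ge C_k/\eta''$, put $C_1=2^{k+1}(2H+1)^k$, and fix an integer $L\ge\max(H,C_1^{1/\delta'})$.

A *state* consists of $\pi$, $n$, two closed cubes $I,J$ of the same side $s$, and a set $E\subset I$, such that:

- the map $F_n=F(\pi F)^{n-1}$ is defined on $E$ and sends it into $J$;
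- $F(\pi F)^{i-1}(E)$ does not meet $HJ$, for $1\le i<n$;
- $\pi$ is a translation on $HJ$, and $\pi(J)$ meets $I$.

Its density is $\theta=|E|/|I|$. We start with $\pi=\mathrm{id}$, $n=1$ and $J=I$.

By modifying $\pi$ inside $HJ$, we can change the translation on $3J$ by any vector of sup norm at most $3s$. This keeps $\|D\pi-\mathrm{Id}\|\le\eta''$ and does not affect $F_n$ on $E$.

Divide $I$ and $J$ into cubes $I_p,J_q$ of side $s/L$, with $p,q\in\{1,\dots,L\}^k$. Put $E_{pq}=E\cap I_p\cap F_n^{-1}J_q$ and $\theta_{pq}=|E_{pq}|/|I_p|$. Then $\sum\theta_{pq}=L^k\theta$.

*First case: some $\theta_{pq}\ge\theta/C_1$.* Change the translation so that $J_q$ is sent onto $I_p$. Then $(\pi,n,I_p,J_q,E_{pq})$ is a state of density at least $\theta/C_1$.

*Second case: all $\theta_{pq}<\theta/C_1$.* On some antidiagonal $\{p+q=\text{const}\}$ the entries add up to at least $2^{-k}\theta$. Let $(p,q)$ give its largest entry. The entries with $|q'-q|_\infty\le H$ add up to at most $2^{-k-1}\theta$. So there is $(p',q')$ with
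$$p'+q'=p+q,\qquad|q'-q|_\infty>H,\qquad\theta_{pq}\geq\theta_{p'q'}\ge\tfrac12(2L)^{-k}\theta.$$
The translation which sends $J_q$ onto $I_{p'}$ also sends $J_{q'}$ onto $I_p$. Let $\pi$ be this translation on $3J$, plus a vector $\xi$ with $|\xi|_\infty\le s/L$. Averaging over $\xi$ shows that, for some choice, the set $E'=\{x\in E_{pq}:\pi F_n(x)\in E_{p'q'}\}$ satisfies
$$|E'|\ge|E_{pq}|\,|E_{p'q'}|\,(2s/L)^{-k}.$$
The cube $HJ_{q'}$ lies in $3J$ and does not meet $J_q$. Hence $(\pi,2n,I_p,J_{q'},E')$ is a state. Its density is at least $\theta^2/C_2$, where $C_2$ depends only on $L$ and $k$.

The quantity $n^{-1}\log\theta$ drops by at most $\log C_1$ in the first case. In the second case it drops by at most $(2n)^{-1}\log C_2$, and $n$ doubles. After $\lceil\log(1/\varrho)/\log L\rceil$ steps the side is at most $\varrho$, and the total drop is at most $\delta'\log(1/\varrho)+\log(C_1C_2)$. A last change of translation sends $J$ onto $I$. The changes of $\pi$ are bounded by a geometric series. ∎

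**End of the proof of Proposition 2.** Suppose that the inequality fails, and let $r$ be the side of $I$.

*Smoothing.* Mollify $Y$ at scale $re^{-Ct}$, with $C$ large, to get a smooth field $Y'$. By Gronwall's lemma, orbits of length $t+2$ move by much less than $r$. So the first return map $F$ of $Y'$ to $\frac12K_0I$ is smooth on an $re^{-Ct}$-neighborhood of $E$, with values in $2I$.

Since $r\le\sigma\le\min_{\overline\Sigma}|X|^2$, we have $\|DF^{\pm1}\|\le e^{Ct}$ and $\|D^2F\|\le e^{Ct}/r$. Hence there is a constant $C_3$ such that $DF$ varies by at most $e^{-t}$ on each ball of radius $r_1=re^{-C_3t}$ centered in $E$.

*Selection.* Split $E$ into at most $Ct^2$ parts according to three data: a member of the cover of Lemma 1 containing the graph of $DF$, the integer part $a$ of the integral of $f$, and the integer part $\chi$ of $\log\|\wedge DF\|$. For large $t$, one part, still called $E$, satisfies
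$$e^a|E|\ge e^{3\delta t/4}|I|.$$
Let the corresponding matrix $S$ act about the center of $I$. Apply Lemma 2 to $SF$ in the cube $3I$, with $\varrho=e^{-2C_3t}$ and $\delta'=\delta/(8C_3)$.

Put $\Psi=\pi SF$. We obtain $n$, a cube $I'$ of side $s\ll r_1$, and a set $E'\subset I'$. The first $n$ points of each $\Psi$-orbit starting in $E'$ lie in $E$, and
$$\Psi^n(E')\subset I',\qquad|E'|\ge\big(e^{\delta t/2-a}/C_\delta\big)^ns^k.\tag{9}$$

Take $\eta'\le\eta/C$, then $\eta''$ small relative to the finitely many data of Lemma 1, and then $K_0$ large. By Appendix 2, applied just before the patch, $\Psi$ is a return map near $E$ of a field $Y''\in\mathcal U$. On the balls of radius $r_1$ above, the graphs of $D\Psi$ and the pairs $(x'-x,\Psi x'-\Psi x)$ satisfy (7), with a fixed constant less than 1.

*Shadowing.* Let $(x_i)_{i\in\mathbb Z}$ lie in $E$, with $|\Psi x_i-x_{i+1}|\le\sqrt k\,s$. The equations $\pi^{-1}(x_{i+1}+v_{i+1})=SF(x_i+v_i)$ read
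$$v_{i+1}-S\,DF(x_i)v_i=e_i(v_i,v_{i+1}),$$
where $|e_i(0,0)|\le Cs$ and $e_i$ has a small Lipschitz constant. Solve them for $(v_i^u,v_{i+1}^s)$. By (7) this defines a contraction in a ball of $\ell^\infty$. So a true orbit stays within $C_4s$ of $(x_i)$, with $C_4$ independent of $t$ and $n$.

*Counting.* Take a maximal subset $\mathcal S$ of $E'$ whose orbits of length $n$ are $3C_4s$-separated. Consider the points whose orbits stay within $3C_4s$ of a given one, and slice them by planes parallel to $E^u$. By (7), the images of a slice are graphs of slope at most 1 over $E^u$. By (8), these points therefore fill a volume at most $C^ne^{-\chi n}s^k$. So (9) gives
$$n^{-1}\log\#\mathcal S\ge\chi-a+\delta t/2-C_\delta.$$

Shadow all concatenations of these orbit segments. We get a compact $\Psi$-invariant set, hyperbolic by the cone criterion, of topological entropy at least $n^{-1}\log\#\mathcal S$. On this set the logarithm of the unstable Jacobian is at most $\chi+C$, and the integral of $f$ over one return is at least $a-\delta t/4$.

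The variational principle and Abramov's formula now give $\mathcal P_h(Y'',f)>0$ as soon as $\delta t/4>C_\delta$. This contradicts (3). ∎

### 2.4 Proof of Proposition 3

A *loop* is a cyclic sequence of orbit arcs $y\to P(y)$. A *junction* $(x,y)$ consists of the end $x$ of one arc, called its *arrival*, and the beginning $y$ of the next. Its *jump* is $|y-x|$. We index junctions by their points $y$.

A closed pseudo-orbit is a loop, with $x_0=x_n$. Its *action* is
$$\mathcal A=\sum_{i=0}^{n-1}\big(|y_i-x_i|/\sigma\big)^{3/2}.$$
A *cut* exchanges the arrivals of two junctions of one loop. It splits that loop in two.

A ball of slot $j$ is *admissible* if its radius $r$ is a power of 2, its center $z$ lies in a fixed maximal $r/100$-separated set for $|\cdot|_j$, and
$$\ell(z)/N\le r\le\min(\sqrt\alpha,d_\partial(z)/10).$$

**Definition 1.** Give each junction of a loop a *mark* $\rho\in\{1,2,4,\dots\}$. Call the junction *ordinary* if $\rho=1$, and *special* otherwise. The marked loop is *tame* if each junction $(x,y)$ has a *route* $x=z_0,z_1,\dots,z_N=y$ and admissible balls $B_j$, of slot $j$ and radius $r_j$, such that:

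1. $z_{j-1}\in\frac1{20}B_j$ and $|z_j-z_{j-1}|_j\le\eta r_j/2$;
2. in each slot, the balls of different junctions are disjoint;
3. at an ordinary junction, $z_1=\dots=z_N$ and $r_j\le\ell(y)$;
4. at a special junction, $r_j\le\rho\,\sigma(y)$.

**Lemma 3 (Cutting).** *A closed pseudo-orbit of duration at most $l$ can be split by cuts into tame loops, each of duration at least $G$, so that the following holds.*

*(i) The junction $0$ and all junctions involved in a cut are special. At a special junction, the old and the new jump are at most $\rho\,\sigma(y)$, and $\sigma(\cdot)$ changes by a factor at most 2 across each of them.*

*(ii) $\sum_i\log\rho_i\le C\log K\,\big(1+l/G+K^{-3/4}\mathcal A\big)$.*

**Proof.** The *standard route* from $x$ to $y$ is the polygon with vertices
$$z_j=x+\frac kN(S_1+\dots+S_j)(y-x).$$
By (5), its steps satisfy $|z_j-z_{j-1}|_j\le k|y-x|/N$, and its length is at most $k|y-x|$. It moves by at most $|x-x'|$ when $x$ is replaced by $x'$.

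*Step 1: thinning.* Let $\kappa$ be a small power of 2, depending only on $k$. Give each junction whose jump exceeds $K\sigma$ a *label* $R$, the least power of 2 above its jump. We treat the junctions with $\kappa R>K\sigma$ one by one, always taking an untreated one of largest label.

To treat a junction, list the dyadic cubes of side $\kappa R$ which come within $2\sqrt k\,\kappa R$ of its current standard route. There are at most $C_k/\kappa$ of them. For each cube in turn, go once around the current loop of the junction, starting from it. If at least two other junctions have their arrival in the cube, cut at the first and the last of them. Only one of those arrivals then remains in the loop. Raise the labels of the two cut junctions to $\kappa R$, if they are smaller or absent.

One treatment adds at most $2C_k\kappa^{1/2}R^{3/2}$ to the sum of the $3/2$-th powers of the labels. Choose $\kappa$ so that $2C_k\kappa^{1/2}\le\frac12$. A label does not change after its treatment, so the final labels satisfy
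$$\sum R^{3/2}\le C_k\,\sigma^{3/2}\mathcal A.\tag{10}$$
By a geometric series, all this takes place within $C_k\alpha$ of $\Sigma^1$.

Next consider the maximal dyadic cubes whose side is at most $\ell(\cdot)$. As long as some loop has two arrivals in one of these cubes, cut there. Finally put $R=\ell(y)$ at the unlabelled junctions.

Call special the junction 0, the junctions involved in a cut, and those with jump larger than $\sqrt K\sigma(x)$. Give them the standard route. The other junctions make their whole jump in slot 1.

Dyadic cubes are nested or disjoint. Hence the arrival of a junction has moved by at most $C_kR$ in all, and by at most $\sqrt k\,\kappa R$ since its treatment. So every route has length at most $C_kR$. Its $j$-th step has $|\cdot|_j$-norm at most $C_kR/N$; for ordinary junctions this holds because $K$ is large. Moreover, with $M_0$ depending only on $k$:

(a) *At most $M_0$ arrivals of a loop lie within $\kappa R$ of the route of any one of its junctions, $R$ being the label of that junction.*

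For treated junctions this holds by construction. The others have $R\le\ell/\kappa$, and (a) follows from the last series of cuts.

*Step 2: bounded multiplicity.* We claim that, with $M_1$ depending only on $k$:

(b) *At most $M_1$ routes of a loop pass within $\kappa R_i/4$ of a given point of the route of its junction $i$.*

Among these routes take one of largest label $R$. Those of length at most $\kappa R/2$ start within $\kappa R$ of it, so there are at most $M_0$ of them. The others have labels at least $\kappa R/C_k$, and they start in a ball of radius $C_kR$. By (a), a set of diameter $\kappa^2R/C_k$ contains at most $M_0$ of their starting points. This proves (b).

*Step 3: separation.* Put $a_i=C_kR_i/N$, the bound on the steps, and $\eta_1=\eta/100$. Choose $N$ so that
$$(3/\eta_1)^{M_1+1}a_i\le\kappa R_i/4.$$
Fix a loop and a slot $j$, and use the norm $|\cdot|_j$. Let $z^i$ be the vertex $z_{j-1}$ of route $i$. Start with the balls $B(z^i,a_i/\eta_1)$, each having one member $i$. If two balls $B(z,r)$ and $B(z',r')$ meet and $r\ge r'$, replace them by $B(z,3r/\eta_1)$, with the members of both.

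By induction, a ball with $p$ members is centered at some member $z^i$, has radius at most $(3/\eta_1)^pa_i$, and has $p\le M_1$. Indeed a newly formed ball has radius at most $(3/\eta_1)^{M_1+1}a_i$, so (b) applies to it. We end with disjoint balls $B$ such that $\eta_1B$ contains $B(z^i,a_i)$ for each member $i$.

Do this for all loops and slots. Then, as long as two routes of one loop use the same ball $B$ in some slot $j$, exchange their parts up to the vertex $z_{j-1}$. This is a cut. We declare both junctions special, and their $j$-th steps remain in $\eta_1B$. At the end, the balls used in one slot by one loop are disjoint.

Replace each ball of radius $r$ on a route by an admissible ball of radius $r'\in[r/8,r/4]$, centered within $r'/100$ of $z_{j-1}$. At an ordinary junction, use $a_i/\eta_1\le r$ in place of $r$. The new balls lie in the old ones, and conditions 1–3 hold.

*Step 4: the marks.* At each special junction take the least $\rho\ge2$ for which condition 4 and the bounds on the jumps in (i) hold. Away from the region where $\sigma(\cdot)=\sigma$, jumps are at most $C\ell\ll d_\partial$. This gives the last assertion of (i).

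All jumps are at most $C\alpha$, and no closed orbit of period at most $G$ meets $\overline\Sigma$. By compactness, every loop has duration at least $G$ when $\alpha$ is small. So there were at most $l/G$ cuts, and there are at most $1+2l/G+K^{-3/4}\mathcal A$ special junctions.

A mark is at most $CK\max(R/\ell)$, the maximum being over the junction itself and the centers of the balls of Step 3 on its route. Each junction occurs in at most $NM_1+1$ of these maxima. By (10), $\sum\log(R/\ell)\le C_kK^{-3/2}\mathcal A$. This proves (ii). ∎

The *reduced weight* of a marked loop is
$$\widetilde W=\prod_ie^{f_\Sigma(y_i)}\prod_{\rho_i=1}Q_{1/2}(x_i,y_i)\prod_{\rho_i>1}\sigma(y_i)^{-k}\rho_i^{-mN}.$$

**Lemma 4 (Freezing the noise).** *Fix marks $\rho_0>1,\rho_1,\dots,\rho_{n-1}$, a cell $I$ and $t\ge G$. Then*
$$\int\widetilde W\,dy_0\cdots dy_{n-1}\le e^{3\delta t},$$
*the integral being over the tame loops with these marks, with $x_0\in I$ and with duration in $[t,t+1)$.*

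**Proof.** By monotone convergence, we may allow only finitely many admissible balls. We build a random bump field.

*Select* each admissible ball $B(z,r)$ independently, with probability $\ell(z)/(2Nr)\le\frac12$. *Keep* a selected ball if it meets no other selected ball of the same slot and of radius at least $r$.

Give each ball an independent vector $v$ with $|v|_j\le\eta r$. Its law is the equal mixture of:

- the Dirac mass at 0;
- the uniform law;
- if $r\le2\ell(z)$, the law with density proportional to $\sup_{x\in B}Q_{1/2}(x,x+v)$.

The last function has integral at most $CT$, because $\sigma(\cdot)$ and $\hat\Gamma_j$ are almost constant on such a ball. The kept balls and their vectors define $Y$.

Partition the tame loops according to a choice of their list $\mathcal B$ of $nN$ balls. A ball of radius $r$ meets at most $C_k$ admissible balls of its slot with a given radius $r'\ge r$. Each of them is selected with probability at most $\min(\frac12,r/r')$. By condition 2, the probability that all balls of $\mathcal B$ are kept is therefore at least $C^{-n}\prod\rho_i^{-N}$.

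Condition on this event, and start the $Y$-orbit at any $x\in I$, which replaces $x_0$. As long as the orbit passes through the inner tenths of the balls of $\mathcal B$, it satisfies
$$y_i=x_i+\sum_{j=1}^Nv_{ij},\qquad x_{i+1}=P(y_i),$$
where the $v_{ij}$ are the vectors of these balls. They are independent, by condition 2. For fixed $v_{ij}$ with $j\ge2$, the change of variables $(v_{i1})\mapsto(y_i)$ is triangular and preserves Lebesgue measure.

We bound from below the density of $(y_i)$ at a given tame loop. At an ordinary junction, take $v_{ij}=0$ for $j\ge2$. This contributes at least $Q_{1/2}(x_i,y_i)/(CT)$. At a special junction, let each $v_{ij}$ with $j\ge2$ range within $\sigma(y_i)$ of the step of the route. This contributes at least $\sigma(y_i)^{-k}\rho_i^{-kN}/C$.

These deviations, and the replacement of $x_0$ by $x$, move the routes by at most $C\sigma(y_i)$. The radii are at least $K\sigma(y_i)/(2N)$. So for large $K$ the routes stay in the inner tenths, and the vectors stay in their allowed range.

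The resulting orbit meets $\Sigma$ successively at $P(y_0),\dots,P(y_{n-1})$. It thus determines the loop, and different lists $\mathcal B$ give disjoint events. The ball $B_1$ of the junction 0 contains $K_0I$ and no other arrival. So the first return to $K_0I$ is at $P(y_{n-1})\in I$, at a time in $[t-n,t+n+1]$.

Integrate over $x\in I$ and apply Proposition 2 to each realization of $Y$:
$$(CT)^{-n}\int\widetilde W\,dy\le(2n+2)\,e^{2\delta t}.$$
Since $n\le(t+1)/T$ and $T$ is large, the lemma follows. ∎

**End of the proof of Proposition 3.** Choose $K$ and then $G$ so large that Lemma 3(ii) gives
$$(mN+m)\sum\log\rho_i\le\delta l+\beta\mathcal A+C\log K.$$
Use (6) at the junctions $i\ne0$, together with $Q_{1/2}(x,y)\le CT\sigma(y)^{-k}$ at the special ones. The junction 0 contributes at most $\sigma^{-3/2}$ to $\mathcal A$. Since $n\le l/T$, we obtain
$$W\le e^{2\delta l+2\sigma^{-3/2}}\prod_i\rho_i^{-m}\prod_{\text{loops}}\widetilde W.$$

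Successive cuts produce a noncrossing partition of the $n$ arcs, each block keeping its cyclic order. There are at most $4^n$ such partitions. Fix one, and fix the marks and the integer parts of the durations of the loops.

Order the loops by their least index. Consider a loop of least index $i>0$. Its junction $i$ is special, and the old arrival $P(y_{i-1})$ belongs to an earlier loop. By Lemma 3(i), the new arrival lies in one of $C\rho_i^k$ cells determined by the earlier loops. For the first loop there are at most $\sigma^{-m}$ possible cells.

Integrate over the loops from last to first, using Lemma 4. The result is at most
$$C^n\sigma^{-m}e^{5\delta l+2\sigma^{-3/2}}\prod_i\rho_i^{-1}.$$
Summing the last product over all marks gives $2^n$. There are at most $e^{\delta l}$ sequences of integer durations, since each duration is at least $G$. Summing over the partitions and over $n\le l/T$ proves the proposition. ∎

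### 2.5 Proof of Proposition 4

Let $\tau_0$ be the first time at which $Z$ hits $\Sigma^0$, and $\tau_{i+1}$ the first such time after $\tau_i+1$. The pieces of path between these times are the *excursions*.

Divide time into unit intervals, starting afresh at each $\tau_i$. Kill the process as soon as the stochastic flow, started at the beginning of the current interval, is $\alpha_0$ away from $\phi$ in $C^1$. By (D4), the killed paths contribute at most $3l\exp(Cl-1/(C_{\alpha_0}\sigma^2))\le1$ to the expectation.

From now on we consider surviving paths only. Over any fixed length of time they follow orbits of $X$ as closely as we wish, if $\alpha_0$ is small. In particular, excursions last at least $T-1$.

For cells $I,J$ with centers $z_I,z_J$, let $w(I,J,n)$ be the supremum over $y\in I\cap\Sigma^0$ of
$$E_y\big[e^{\int_0^{\tau_1}f(Z_s)ds};\ \text{survival},\ \tau_1\in[n,n+1),\ Z_{\tau_1}\in J\big].$$
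The excursion is *short* if $n\le4T_1$, and *long* otherwise. By (4), a long excursion stays in $\{D\le C_Td_0\}$.

#### The neighborhood of $\mathcal C$

Let $\gamma$ be a zero or a closed orbit in $\mathcal C$. Let $\chi$ be the sum of its positive exponents, and $\bar f$ the average of $f$ on it. By (3), $\bar f<\chi$. The following consequences of hyperbolicity hold in a small neighborhood $U$ of $\gamma$, chosen before $d_0$ (see [FH, Pi, BR]).

**(H1)** If $\phi_{[0,n]}z\subset U$, then $D(\phi_tz)\le C_G\big(e^{-t/C_G}D(z)+e^{-(n-t)/C_G}D(\phi_nz)\big)$ for $0\le t\le n$.

**(H2)** A path in $U$ whose errors over unit times are at most a small number $s$ is $C_Gs$-shadowed by an orbit. No change of time is needed near a zero. Near a closed orbit, the speed changes by at most $C_Gs$.

**(H3)** The points whose orbits stay $\sigma$-close to a given arc $\phi_{[0,n]}z\subset U$ fill a volume at least $\sigma^me^{-(\chi+\delta)n}/C_G$.

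**(H4)** Compose $n$ maps which are $\alpha_0$-close to $\phi_1$ in $C^1$. Consider the points of a ball of small radius $s$ which stay in $U$ and end within $s$ of a given target. The target is a point if $\gamma$ is a zero, and an orbit arc of duration 1 otherwise. These points fill a volume at most $C_Gs^me^{-(\chi-\delta)n}$.

For (H4), slice the ball by discs in the unstable cone. Their images remain Lipschitz graphs over the unstable direction, and their Jacobians are at least $e^{(\chi-\delta)n}/C_G$.

Along a surviving path of duration $n$ in $U$, the integral of $f$ is within $\delta n+C_G$ of $n\bar f$. We draw two conclusions.

First, apply (D3), and (H4) with a fixed $s$. For any starting point, the surviving paths which avoid $\Sigma^0$ during $(1,n)$ satisfy
$$E\big[e^{\int_0^nf(Z_s)ds};\text{ such paths}\big]\le\sigma^{-C}e^{C\delta n}.\tag{11}$$

Second, long excursions are rare. Each one starts in $\{d_0/C_T\le D\le C_Td_0\}$. An orbit starting in this set stays near $\mathcal C$ for a time $s_0$, which tends to infinity as $d_0\to0$. By (H1), its visits to a slightly larger set of the same form during this time lie within $C_G$ of the first or of the last visit. Hence, for small $\alpha_0$,
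$$\text{a surviving path of duration }l'\text{ has at most }C_G(1+l'/s_0)\text{ long excursions.}\tag{12}$$

#### Estimate of one excursion

A *link* is a pseudo-orbit all of whose jumps are *small*, that is $|y_i-x_i|\le\sigma(x_i)$. We write $y$ for its first point and $x$ for its last. We give the set of links the measure
$$d\mathfrak m=\prod_{i\ge0} e^{f_\Sigma(y_i)}\prod_{i\ge1}\sigma(x_i)^{-k}\prod_{i\ge0} dy_i.$$

**Lemma 5.** *For a short excursion,*
$$w(I,J,n)\le e^{C\delta n}\int\sigma^{-k}e^{-2(|y-z_I|/\sigma)^{3/2}}\,q_2(x,z_J)\,d\mathfrak m.$$
*The integral is over the links of duration at most $2n$ with $|y-z_I|\le\alpha/4$ and $|x-z_J|\le\alpha/4$. For a long excursion the same holds with an extra factor $C_G$.*

**Proof.** We may assume that $w(I,J,n)>0$.

*Short excursions.* The orbit of $z_I$ crosses the patch of $J$ at a point $x^0$ near $J$, at a time $t\in[n-1,n+2]$. Put $j=\lceil t\rceil$ and $R=\|z_J-x^0\|_{x^0,j}$. By (D2) and (2), the probability of the excursion is at most
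$$C(\det\hat\Gamma_j)^{-1/2}e^{-R^2/C}+o(1).$$
By (D1) it is also at most $C_Te^{-R^2/C_T}$. Use the second bound for $R$ above a threshold depending on $T$, and the first below it. For small $\sigma$, the probability is then at most $C(\det\hat\Gamma_j)^{-1/2}e^{-4R^{3/2}}$.

Now start from any $y\in I$, and make an arbitrary small jump at each crossing of $\Sigma$ before time $t-1$. There are at most $C_k$ crossings. By (2), the end of this link satisfies $\|x-x^0\|_{x^0,j}\le C$. Hence
$$q_2(x,z_J)\ge C^{-1}(\det\hat\Gamma_j)^{-1/2}e^{-4R^{3/2}}.$$
Apart from the factors $e^{f_\Sigma}$, these links have mass at least $\sigma^k/C$. The integrals of $f$ along the link and along the excursion differ by at most $C$. Since $n\ge T-1$, the factor $e^{\delta n}$ absorbs the constants.

*Long excursions.* Fix the starting point in $I$. Let $R$ be the least power of 2 such that $R\ge n^{3/5}$ and all errors of the path over the unit intervals are at most $R\sigma$. Put $s=C_G\min(R\sigma,\alpha_0)$.

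By (H2), the excursion is $s$-shadowed by the orbit of a point $z$. Near a zero, $Z_n$ is $s$-close to $\phi_{n'}z$ with $n'=n$. Near a closed orbit, it is $s$-close to $\phi_{[n',n'+1]}z$, for an integer $n'$ with $|n'-n|\le\delta n$.

Fix $R$ and $n'$. Take a maximal set $\mathcal S$ of such points $z$ whose orbits are $2\sigma$-separated on $[0,n'+3]$. If $R<2n^{3/5}$, condition on the noise after time 1, and use (D3) and (H4). The probability of these excursions is at most $\#\mathcal S\cdot C_GR^me^{-(\chi-\delta)n}$. If $R\ge2n^{3/5}$, it is at most $Cne^{-R^2/C}$, by (D1).

In the first case $R^{3/2}=O(n^{9/10})$, and in the second $R^2\geq n^{6/5}$. So for any prescribed constant $C_G'$, in both cases the probability is at most
$$\#\mathcal S\cdot C_G\,e^{-(\chi-2\delta)n}\,e^{-C'_GR^{3/2}}.\tag{13}$$

The sets given by (H3) for the points of $\mathcal S$ are disjoint. Slide them along the flow onto the patch of $I$. We get a set of starting points of area at least
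$$\#\mathcal S\cdot\sigma^ke^{-(\chi+C\delta)n}/(C_GR).\tag{14}$$
Their orbit arcs begin within $Cs$ of $z_I$ and end on $\Sigma$ within $Cs$ of $z_J$.

It remains to turn these arcs into links. By (H1) and (4), they meet $\overline\Sigma$ only within time $C_G$ of their ends. Write a small jump as $x\mapsto x+\sigma(x)\zeta$ with $|\zeta|\le1$, and fix one $\zeta$ for each passage near a patch. Extended by the identity outside the patch, this map is 2-bi-Lipschitz and moves points by at most $\sigma$.

So the jumps near the beginning can be compensated by a $C_G$-bi-Lipschitz change of the starting point, of size at most $C_G\sigma$. The jumps near the end move the endpoint by at most $C_G\sigma$. Integrate over the $\zeta$. We get links whose mass, apart from the factors $e^{f_\Sigma}$, is again bounded below by (14), with a larger $C_G$.

On these links, the term $j=1$ of $q_2$ shows that the integrand is at least $\sigma^{-k}e^{-C_GR^{3/2}}$. The integrals of $f$ differ by at most $C\delta n+C_G$. Compare with (13), with $C_G'$ large, and sum over $R$ and $n'$. ∎

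#### End of the proof of Proposition 4

Group the cells which meet $\Sigma^0$ into $J_0$ classes, each of diameter at most $\alpha/4$ and inside one patch. The number $J_0$ does not depend on $\sigma$.

Consider the sequences $(I_0,n_0,I_1,\dots,n_{p-1},I_p)$ which are realized by surviving paths of duration at most $l'$, and in which $I_0$ and $I_p$ are in the same class. Apply Lemma 5 to each factor of $\prod w(I_i,I_{i+1},n_i)$. By (12), the factors $C_G$ multiply to at most $C_Ge^{\delta l'}$ if $d_0$ is small.

We have $\|v\|_{x,j}\le|v|/\sigma$, and $(a+a')^{3/2}\le\sqrt2\,(a^{3/2}+a'^{3/2})$. So the sum over an intermediate cell satisfies
$$\sum_Jq_2(x,z_J)\,\sigma^{-k}e^{-2(|y-z_J|/\sigma)^{3/2}}\le C\,Q_1(x,y),$$
where $z_J$ ranges within $\alpha/4$ of both $x$ and $y$.

The links thus concatenate into closed pseudo-orbits of duration at most $2l'$. Since $T$ is large, a given pseudo-orbit arises from at most $e^{C\delta l'}$ divisions into links and choices of the $n_i$. By Proposition 3,
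$$\sum\prod_iw(I_i,I_{i+1},n_i)\le\sigma^{-C}e^{C\delta l'}\,\mathcal W(2l')\le\exp(C\delta l'+4\sigma^{-3/2}).\tag{15}$$

Now take any surviving path of duration $l$. From $\tau_0$, go to the last $\tau_i\le l$ at which the path is in the same class. Make one more excursion, and repeat. No class is used twice. So the path splits into at most $J_0$ pieces covered by (15), and at most $J_0+2$ pieces covered by (11).

Use the strong Markov property, and sum over the cells at the break points and the durations of the pieces:
$$E_x\big[e^{\int_0^lf(Z_s)ds}\big]\le1+(l/\sigma)^{CJ_0}\exp\big(C\delta l+4J_0\sigma^{-3/2}\big).$$
As $l=\sigma^{-7/4}$, this is at most $e^{C\delta l}$ for small $\sigma$, with a larger $C$. ∎

### 2.6 Proof of the main theorem

**Proof of Theorem 2.** Under (3), Proposition 4 gives $\Lambda_\epsilon\le C\delta$ for small $\epsilon$. The constant $C$ does not depend on $\delta$, so $\limsup\Lambda_\epsilon\le0$. ∎

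**Proof of Theorem 1.** A hyperbolic set persists under $C^1$ perturbation. The orbit equivalence is close to the identity, the change of speed is close to 1, and the unstable bundle varies continuously [FH]. Hence $X\mapsto\mathcal P_h(X,f)$ is lower semicontinuous, with values in $[-\infty,\infty)$. Its continuity points form a residual set.

The function $\mathcal P_h$ is 1-Lipschitz in $f$. Using a countable dense set of functions, we get one residual set of continuity points for all $f$. Intersect it with the residual set of Kupka–Smale fields. This defines $-\mathcal R$, which does not depend on $g$. For $X\in-\mathcal R$, Theorem 2 and Proposition 1 give
$$\limsup\Lambda_\epsilon\le\mathcal P_h(X,f)\le\mathcal P(X,f)\le\liminf\Lambda_\epsilon.\qquad∎$$

## 3 The set of limit measures

On the probability measures of $M$, let $\mathcal I$ be the lower semicontinuous envelope of $\chi^+-h$. It equals $+\infty$ on the measures which are not invariant.

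**Theorem 3 (Selection of the limit measure).** *Let $b\in\mathcal R$.*

*(i) For every continuous $c$, each weak limit $\nu$ of $\nu_\epsilon$ minimizes $\int c\,d\nu+\mathcal I(\nu)$. It is the limit of a minimizing sequence for (1) made of measures carried by hyperbolic sets.*

*(ii) Let $0\le r\le\infty$. For $c$ in a residual subset of $C^r(M)$, the minimizer is unique. The whole family $\nu_\epsilon$ then converges to it, whatever the metric.*

**Proof.** (i) The function $c\mapsto\lambda_\epsilon(c)$ is concave, and its derivative is $\nu_\epsilon$. By Theorem 1, for every continuous $\psi$,
$$\Pr(c+\psi)\le\Pr(c)+\int\psi\,d\nu.\tag{16}$$
Since $\chi^+-h$ is affine, $\mathcal I$ is convex. Fenchel duality gives $\mathcal I(\nu)=\sup_\psi\big(\Pr(\psi)-\int\psi\,d\nu\big)$. So (16) is equivalent to $\int c\,d\nu+\mathcal I(\nu)=\Pr(c)$.

The measures carried by hyperbolic sets form a convex set. By Theorem 1, the restriction of $\chi^+-h$ to this set has the same dual function $\Pr$. It therefore has the same envelope $\mathcal I$.

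(ii) Fix a smooth $\psi$. The set of $c$ for which the concave function $t\mapsto\Pr(c+t\psi)$ is differentiable at 0 is a $G_\delta$. It is dense, because a concave function of one variable has at most countably many corners. For such $c$, (16) determines $\int\psi\,d\nu$. Intersect these sets over a countable dense family of $\psi$. ∎

**Corollary 1.** *For $b\in\mathcal R$, every zero-noise limit of the stationary measures of $Z_t$ is a limit of measures $\mu_n$ carried by hyperbolic sets, with $\chi^+(\mu_n)-h(\mu_n)\to0$.*

**Proof.** For $c=0$ we have $\lambda_\epsilon=0$, and $\nu_\epsilon$ is the stationary measure. ∎

### 3.1 Final remarks

1. The set $\mathcal R$ cannot be replaced by the set of all fields. Let $X$ be the classical figure-eight attractor on $S^2$. Its only ergodic measures sit at one hyperbolic saddle and three hyperbolic sources. Then $\Pr(0)>0$, whereas $\lambda_\epsilon=0$ for $c=0$.

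2. Our perturbations are small in $C^1$ only, as in Pugh's closing lemma. We make no claim about $C^r$-generic fields with $r>1$.

## 4 Appendix 1: Construction of the cross-section

Property (4) follows from the next lemma with $A=\{D\ge d_0\}$, because $D(\phi_tx)\ge e^{-C|t|}D(x)$.

**Lemma 6.** *Let $A$ be a compact set containing no zero and no periodic point of period at most $4T_1$. In any neighborhood of $\phi_{[0,T_1]}A$ there is a finite union $\Sigma$ of arbitrarily small patches, with disjoint closures, such that $\overline\Sigma$ has no return in time at most $T$, and $A\subset\phi_{(-T_1,T_1)}\Sigma$.*

**Proof.** Cover $A$ by finitely many sets $\phi_{(-1,1)}D_i$. Here $D_i$ is a small compact normal disc, and a slightly larger disc has no return in time at most $4T_1$. We build $\Sigma$ by induction on $i$, so that it contains enough patches for
$$D_i\subset\phi_{(-T_1+1,T_1-1)}\Sigma,$$
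and so that no patch closure returns to itself in time at most $2T_1$.

At step $i$, first replace each existing patch by its $s$-neighborhood in its disc, with a small $s$ depending on the patch. For almost all choices, no orbit arc of duration $T_1$ meets $\partial\Sigma$ more than $k$ times. Indeed the crossings belong to distinct patches. The distances from $k+1$ crossings to the corresponding old patches define a locally Lipschitz map from $\mathbb R^k$ to $\mathbb R^{k+1}$, and its image has measure zero.

Let $A_i=D_i\setminus\phi_{(-T_1+1,T_1-1)}\Sigma$, a compact set. For $x\in A_i$, the arc $\phi_{[0,T_1-2]}x$ meets $\overline\Sigma$ at most $k$ times. Cover $A_i$ by slightly enlarged cubes of a fine grid. They fall into $2^k$ families, each made of cubes with disjoint closures.

Distribute the times $3T,6T,\dots,3T\cdot2^k(k+1)$ among the families, $k+1$ to each. If the grid is fine enough, each cube $Q$ has a time $s$ of its family such that $\phi_{[s-1.4T,\,s+1.4T]}\overline Q$ does not meet $\overline\Sigma$. Slide $\phi_sQ$ along the orbits onto a normal disc, and add it to $\Sigma$.

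Two new patches come either from disjoint cubes at the same time, or from times at least $3T$ apart. So all return times remain larger than $T$, and $A_i$ is now covered. ∎

## 5 Appendix 2: Realizing a perturbation of a Poincaré map

**Lemma 7.** *There is $C_0$, depending only on $X$ and $g$, with the following property. For every small $\eta$ and every compact set $A$ without zeros there is $r_0>0$ such that the following holds.*

*Let $\|Y-X\|_{C^1}\le\eta$ and $\|Y-X\|_{C^0}\le r_0$. Let $B$ be a ball of radius $r$ inside a normal disc of radius $r_0$ centered in $A$. Let $\Theta:\frac12B\to B$ be $C^1$, with $|\Theta-\mathrm{id}|\le\eta r$ and $\|D\Theta-\mathrm{Id}\|\le\eta$.*

*Then there is a $C^1$ field $Y'$, equal to $Y$ outside the tube $\phi^Y_{(0,1/2)}B$, with $\|Y'-X\|_{C^1}\le C_0\eta$ and $|Y'-Y|\le C_0\eta r$. The $Y'$-orbit of each $x\in\frac14B$ leaves the tube on the $Y$-orbit of $\Theta(x)$.*

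*One can also use the tube $\phi^Y_{(-1/2,0)}B$. The orbit which arrived at $x$ then arrives at $\Theta(x)$.*

**Proof.** In this proof $C$ depends only on $X$ and $g$. For small $r_0$, $DY$ oscillates by at most $C\eta$ on balls of radius $r$. Mollify $Y$ at scale $r$ with an even kernel. The result $\bar Y$ satisfies
$$|\bar Y-Y|\le C\eta r,\qquad|D\bar Y-DY|\le C\eta,\qquad|D^2\bar Y|\le C\eta/r.$$
Take a cutoff $\zeta$ supported in the tube, equal to 1 on $\phi^Y_{[1/8,3/8]}(\frac34B)$, with gradient at most $C/r$. Put $Y_1=Y+\zeta(\bar Y-Y)$. Along the tube, the Poincaré maps of $Y_1$ differ from those of $Y$ by at most $C\eta r$, and their derivatives by at most $C\eta$.

It therefore suffices to insert, on a normal disc at time $1/6$, a suitable $C^1$ map $\mathrm{id}+\varphi$ with $|\varphi|\le C\eta r$ and $|D\varphi|\le C\eta$. We cut $\varphi$ off inside the image of $\frac12B$, leaving it unchanged on the image of $\frac13B$.

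Use the flow-box coordinates $(s,x)$ of $\bar Y$ based on this disc. Let $\omega(s)$ be a smooth step from 0 to 1 inside $(0,1/6)$. Add to $Y_1$ the $C^1$ field
$$\omega'(s)\,\varphi\circ(\mathrm{id}+\omega(s)\varphi)^{-1}(x)\cdot\partial_x.$$
It produces exactly the map $\mathrm{id}+\varphi$.

The second derivatives in $x$ of the flow-box map are at most $C\eta/r$, and the gradient of $s$ is at most $C/|X|$. So the added field has size at most $C\eta r$, and derivative at most $C\eta+Cr/|X|$. This is at most $C\eta$ for small $r_0$. The construction in the other tube is the same. ∎
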